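# Spin chain from triaxially deformed $AdS_3\times S^3$ with NS-NS flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a bosonic string on a three-sphere squashed along all three axes, with arbitrary NS-NS flux, is classically integrable once a three-torus is suitably fibered over the sphere. The resulting five-parameter family contains the asymmetric marginal deformation of the $SU(2)$ WZW model and is closed under one-loop renormalization. We give its Lax pair and $r$-matrix, and an anisotropic spin chain Hamiltonian that is conserved at finite spin and finite deformation. The construction extends to $AdS_3$, and to both factors of $AdS_3\times S^3\times T^4$ at once. The fast spinning limit gives Landau-Lifshitz equations with an arbitrary anisotropy matrix.

## I. Introduction

Spin chains provide one of the most direct links between the two sides of the AdS/CFT correspondence [1]. Kruczenski showed that a fast spinning string on $\mathbb R\times S^3$ obeys the Landau-Lifshitz (LL) equation of the Heisenberg ferromagnet [2]. Wen [3] applied this limit to the asymmetric marginal deformation of $AdS_3\times S^3$ [4], which squashes one axis by a factor $1-2H^2$. Sending the spinning rate $\kappa\to\infty$ with $\kappa H$ fixed, he found a uniaxial LL equation and took it as evidence of integrability in that limit. He also asked whether more general anisotropies correspond to other deformations, which would not be exactly marginal.

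The uniaxial case is now well understood. The sigma model is integrable at finite squashing, also with a Wess-Zumino (WZ) term [5], and it is related to the round model by T-duality with one extra circle [6]. LL limits are known for warped and $q$-deformed backgrounds [7] and in the presence of NS-NS flux [8,9].

With three unequal axes and no WZ term one has Cherednik's integrable elliptic model [10], which was embedded in $AdS_3\times S^3\times T^4$ in Ref. [11]. Flux and triaxial squashing, however, have appeared to exclude each other. For a metric with eigenvalues $M_i$ and WZ coefficient $q$, Le Meur and Seibold [12] showed that their Lax ansatz requires
$$q\,(M_1-M_2)(M_2-M_3)(M_3-M_1)=0,$$
and they found inelastic worldsheet scattering for generic parameters.

In that analysis the torus is a spectator. We show that the obstruction disappears when the torus couples to the sphere through the same kind of current-current interaction that defines the marginal deformation. **For every left-invariant metric on $S^3$ and every $q$, there is a one-parameter family of $T^3$ fibrations, with positive definite total metric, on which the string is integrable.** By integrable we mean that the field equations are equivalent to the flatness of a Lax connection whose Poisson brackets have the Maillet form [13]. No limit is taken.

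The algebraic tool is a known pencil of Lie brackets on $\mathbb R^3$. Golubchik and Sokolov used such pencils to build two-field chiral equations [14], and Skrypnyk studied the associated hierarchies and non-skew-symmetric $r$-matrices [15]. To our knowledge the sigma models below, and their integrability, are new.

Section II constructs the $SU(2)$ models, proves their integrability and derives the exact spin chain Hamiltonian. Section III treats $SL(2)$ and the product space. Section IV takes the fast spinning limit, and Section V discusses renormalization and open questions.

## II. Triaxially deformed $SU(2)$ spin chain model

We identify $su(2)$ with $\mathbb R^3$, so that the Lie bracket is the cross product. With $\partial_\pm=\partial_\tau\pm\partial_\sigma$, the current $j=g^{-1}dg$ satisfies
$$\partial_+j_--\partial_-j_++j_+\times j_-=0. \tag{1}$$
For a symmetric matrix $B$ with adjugate $\operatorname{adj}B$ we will use
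$$Ba\times b+a\times Bb=(\operatorname{tr}B-B)(a\times b),\qquad Ba\times Bb=(\operatorname{adj}B)(a\times b). \tag{2}$$

Let $y$ be coordinates on $T^3$. In conformal gauge and at unit tension, consider
$$I=\frac12\int d\tau d\sigma\,\big[-\partial_+t\,\partial_-t+j_+\cdot Gj_-+2j_+\cdot h\,\partial_-y+\partial_+y\cdot\partial_-y\big]+qI_{WZ}. \tag{3}$$
Here $G=G^T$ and $h$ are constant $3\times3$ matrices. The WZ term is normalized by $\delta I_{WZ}=\frac12\int\chi\cdot(j_+\times j_-)$ for $\delta g=g\chi$, so the WZW model is $G=1$, $h=0$, $q=\pm1$. The target metric is
$$ds^2=-dt^2+j\cdot Mj+|dy+h^Tj|^2,\qquad M=G-K,\qquad K=hh^T. \tag{4}$$
Thus $M$ is the metric of the squashed sphere, which we take positive definite, and $h^Tj$ are three Kaluza-Klein gauge fields.

Put $w=h\,\partial_-y$. Varying $g$ and $y$ gives
$$(\partial_++j_+\times)(Gj_-+2w)+(\partial_-+j_-\times)Gj_+=q\,j_+\times j_-,\qquad \partial_-(\partial_+y+h^Tj_+)=0. \tag{5}$$
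Components of $y$ in the kernel of $h$ are free fields. For the others, the second equation reads
$$E_2\equiv\partial_+w+K\partial_-j_+=0. \tag{6}$$
In the first equation we eliminate $\partial_+j_-$ with (1) and $\partial_+w$ with (6), and then apply (2). The result is
$$E_1\equiv M\partial_-j_+-j_+\times z=0,\qquad z\equiv(\theta-G)j_--w,\qquad \theta\equiv\tfrac12(\operatorname{tr}G+q). \tag{7}$$

Our models are defined by the condition that $M(\theta-G)$ is a multiple of the identity,
$$M(\theta-G)=c\,\mathbb 1. \tag{8}$$
Introduce $D(\zeta)=\zeta^2-\theta\zeta+c=(\zeta-\mu_1)(\zeta-\mu_2)$. The general solution of (8) is
$$G=\theta-cM^{-1},\qquad K=-D(M)M^{-1},\qquad q=c\operatorname{tr}M^{-1}-\theta. \tag{9}$$
A real $h$ exists exactly when $K\geq0$, that is, when $\mu_1\le M_i\le\mu_2$. The five parameters are $M_1,M_2,M_3,\mu_1,\mu_2$.

Every $M$ and $q$ occur. Eliminating $\theta$ from (9) gives
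$$K_1=c\Big(\frac1{M_2}+\frac1{M_3}\Big)-q-M_1 \tag{10}$$
and its cyclic permutations. These are positive for all sufficiently large $c$, and we may then take $h=K^{1/2}$.

Two members with $M=\operatorname{diag}(1,1,1-2H^2)$ and $\mu_2=1$ are familiar. For $\mu_1=0$ one has $G=1$, $q=-1$ and $K=\operatorname{diag}(0,0,2H^2)$. This is the exact marginal deformation of Ref. [4], including its gauge field. For $\mu_1=1-2H^2$ one has $K=0$ and $q=1-2H^2$. Up to orientation, this is the metric and $B$-field written in Ref. [3].

Under (8), Eqs. (1), (6) and (7) close on three vectors:
$$\begin{aligned}
M\partial_-j_+&=j_+\times z,\\
M\partial_+j_-&=j_+\times z-M(j_+\times j_-),\\
M\partial_+z&=(\theta-M)(j_+\times z)-c\,j_+\times j_-.
\end{aligned} \tag{11}$$

To construct the Lax pair, define
$$N(\zeta)=1-\zeta M^{-1},\qquad A(\zeta)=\operatorname{adj}N(\zeta)^{1/2}.$$
In a basis where $M$ is diagonal, $A_1=\sqrt{N_2}\sqrt{N_3}$ and cyclically. For distinct $i,k,l$ we then have $A_kA_l=A_iN_i$, so (2) gives $Aa\times Ab=AN(a\times b)$. Now set
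$$\boxed{\;L_+=A(\zeta)\,j_+,\qquad L_-=A(\zeta)\,\frac{c\,j_--\zeta z}{D(\zeta)}\;} \tag{12}$$
The curvature of this connection is $A/D$ times
$$c\,\partial_+j_--\zeta\,\partial_+z-D\,\partial_-j_++N\big(j_+\times(c\,j_--\zeta z)\big).$$
The term of order $\zeta^0$ vanishes by (1). The coefficient of $\zeta^2$ is $-M^{-1}E_1$. Using $z=cM^{-1}j_--w$ and (1), the coefficient of $\zeta$ is
$$(\theta-cM^{-1})\partial_-j_++\partial_+w-j_+\times z=E_1+E_2 .$$
Therefore, off shell,
$$\partial_+L_--\partial_-L_++L_+\times L_-=\frac{\zeta}{D}\,A\,(NE_1+E_2). \tag{13}$$
Flatness for all $\zeta$ is equivalent to $E_1=E_2=0$. The trace of the monodromy around the closed string thus generates conserved charges.

We next show that these charges commute. The momenta associated with $g$ and $y$ are $X=Gj_\tau+w$ and $\pi=\partial_\tau y+h^Tj_+$. Let
$$W=h(\pi-\partial_\sigma y)=w+Kj_+ .$$
Write $\delta=\delta(\sigma-\sigma')$ and $\delta'=\partial_\sigma\delta$. The canonical brackets are those of a group manifold with WZ term, together with abelian currents:
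$$\begin{aligned}
\{X_i,X_k\}&=-\epsilon_{ikl}(X+qj_\sigma)_l\,\delta,\\
\{X_i,j_{\sigma k}\}&=\delta_{ik}\delta'-\epsilon_{ikl}\,j_{\sigma l}\,\delta,\\
\{W_i,W_k\}&=-2K_i\delta_{ik}\delta'.
\end{aligned} \tag{14}$$
The other brackets among $X,j_\sigma,W$ vanish. We trade $X$ for $Y=Mj_+=X+Gj_\sigma-W$, which has the same bracket with $j_\sigma$. Since $q+G_i+G_k-G_l=2c/M_l$ for distinct indices,
$$\begin{aligned}
\{Y_i,Y_k\}&=2M_i\delta_{ik}\delta'-\epsilon_{ikl}\,(Y+W+2cM^{-1}j_\sigma)_l\,\delta,\\
\{Y_i,W_k\}&=2K_i\delta_{ik}\delta'.
\end{aligned} \tag{15}$$

In these variables $j_-=j_+-2j_\sigma$ and $z=(\theta-M)j_+-2cM^{-1}j_\sigma-W$. The spatial Lax matrix becomes
$$L=\tfrac12(L_+-L_-)=\frac{A\,u}{2D},\qquad u(\zeta)=N(2c\,j_\sigma-\zeta Y)-\zeta W. \tag{16}$$
Let a hat denote evaluation at a second spectral parameter $\eta$. Eqs. (14) and (15) give
$$\{u_i,\hat u_k\}=\epsilon_{ikl}N_i\hat N_k\,P_l\,\delta-2\delta_{ik}Q_i\,\delta',$$
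where
$$\begin{aligned}
P&=2c(\zeta+\eta)j_\sigma-\zeta\eta\,(Y+W+2cM^{-1}j_\sigma)=\frac{\eta^2u-\zeta^2\hat u}{\eta-\zeta},\\
Q&=N\hat N\,[c(\zeta+\eta)-\zeta\eta M]-\zeta\eta K(N+\hat N-1)=\frac{\eta^2\hat ND-\zeta^2N\hat D}{\eta-\zeta}.
\end{aligned} \tag{17}$$
The second form of $P$ follows from (16). For $Q$, insert $K=\theta-M-cM^{-1}$. Both forms then equal
$$[c(\zeta+\eta)-\theta\zeta\eta](N+\hat N-1)+\zeta\eta(c-\zeta\eta)M^{-1}.$$

Restoring the factors $A/2D$ and using $A_kA_l=A_iN_i$, we arrive at
$$\{L_i(\zeta),L_k(\eta)\}=\epsilon_{ikl}\big[R_k(\zeta,\eta)L_l(\zeta)+R_i(\eta,\zeta)L_l(\eta)\big]\delta-\delta_{ik}\big[R_i(\zeta,\eta)+R_i(\eta,\zeta)\big]\delta', \tag{18}$$
with
$$R_i(\zeta,\eta)=\frac{A_i(\zeta)}{A_i(\eta)}\,\frac{\varphi(\eta)^{-1}}{\eta-\zeta},\qquad \varphi(\zeta)=\frac{2(\zeta-\mu_1)(\zeta-\mu_2)}{\zeta^2\det(1-\zeta M^{-1})}. \tag{19}$$
This is the Maillet bracket for the $r$-matrix $\sum_iR_i\,T_i\otimes T_i$ with twist function $\varphi$, where $T_i$ is the orthonormal basis of $su(2)$. With Maillet's symmetric prescription for coinciding points, it implies that the traces of the monodromy at different $\zeta$ commute [13].

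The classical Yang-Baxter equation also holds. It reads
$$R_k(\zeta_1,\zeta_2)R_l(\zeta_1,\zeta_3)-R_i(\zeta_1,\zeta_2)R_l(\zeta_2,\zeta_3)-R_k(\zeta_3,\zeta_2)R_i(\zeta_1,\zeta_3)=0 .$$
The left side is proportional to $\sum_aN_i(\zeta_a)/\prod_{b\ne a}(\zeta_a-\zeta_b)$, which vanishes because $N_i$ is linear in $\zeta$. This completes the proof of integrability.

We can now exhibit the spin chain. By (11), $\partial_-(j_+\cdot Mj_+)=0$. If $t=\kappa\tau$ and the free current $\partial_+y+h^Tj_+$ is set to zero, the Virasoro constraint gives $j_+\cdot Mj_+=\kappa^2$. For any other solution with $j_+\neq0$, a reparametrization of $\tau+\sigma$ achieves the same. With $m=\sqrt{\det M}$, define a unit spin $S$ and two auxiliary vectors by
$$S=\frac{M^{1/2}j_+}{\kappa},\qquad Z=\frac{M^{1/2}z}{m},\qquad V=\frac{M^{1/2}j_-}{m}.$$
In the rest of this section a dot means $\partial_-$ and a prime means $(m/\kappa)\partial_+$. By (2), the system (11) becomes
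$$\dot S=S\times Z,\qquad V'=\dot S-M(S\times V),\qquad Z'=(\theta-M)\dot S-c\,S\times V. \tag{20}$$

Let $e=\operatorname{tr}M$ and $f=S\cdot MS$, and denote triple products by $[\cdot,\cdot,\cdot]$. Consider
$$\begin{aligned}
\mathcal H&=\tfrac12S'^2-\tfrac12[MS,S,S']+\tfrac12|MS|^2-\tfrac18f^2-\tfrac14ef,\\
F&=c\,S\cdot V+\tfrac12S\cdot(e-2\theta-M)Z .
\end{aligned} \tag{21}$$
We claim that $\dot{\mathcal H}=F'$ on every solution.

To prove it, put $\xi=S\cdot Z$ and $\Omega=[S,S',\dot S]$. Then $Z=\xi S+\dot S\times S$ and $S'\times\dot S=\Omega S$. Eq. (2) gives
$$[S,MS',\dot S]+[S,S',M\dot S]=(e-f)\Omega .$$
Differentiating with the help of (20), we find
$$\begin{aligned}
\xi'&=\Omega-\tfrac12\dot f,\\
\partial_-\big(\tfrac12S'^2\big)&=-\theta\Omega+[S,S',M\dot S]+c\,S'\cdot V,\\
(c\,S\cdot V-MS\cdot Z)'&=c\,S'\cdot V-\tfrac12\xi f'-[S,MS',\dot S]-\tfrac12\theta\dot f+\tfrac12\partial_-|MS|^2,\\
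\partial_-[MS,S,S']-[MS,S,\dot S]'&=(e-3f)\Omega .
\end{aligned} \tag{22}$$
Since $[MS,S,\dot S]=\xi f-MS\cdot Z$, we can write
$$F=(c\,S\cdot V-MS\cdot Z)-\tfrac12[MS,S,\dot S]+\tfrac12(e+f-2\theta)\xi .$$
On substituting (22), all terms without $\Omega$ cancel, and
$$\dot{\mathcal H}-F'=\big[-\theta+(e-f)-\tfrac12(e-3f)-\tfrac12(e+f-2\theta)\big]\Omega=0. \tag{23}$$

Hence $\oint d\sigma\,(\mathcal H-mF/\kappa)$ is an exact local charge of the string. Its density along the light ray $\tau-\sigma=\text{const}$ is $\mathcal H$, which involves the spin $S$ alone. It is the Hamiltonian density of a continuous Heisenberg chain with a chiral first-derivative interaction and a triaxial on-site potential. Neither large $\kappa$ nor small deformation was needed.

## III. Triaxially deformed $SL(2)$ spin chain model

We realize $sl(2,\mathbb R)$ as the real span of $iT_1,iT_2,T_3$. The form $\langle a,b\rangle=-a\cdot b$ then has signature $(+,+,-)$. In (3) we use this form for all products of Lie algebra elements, including the WZ term and the definition of $h^T$, and we replace $t$ by a spacelike angle.

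Eqs. (5)–(13) are unchanged, because (2) holds for complex symmetric matrices. The brackets (14) change by an overall sign, which sends $\varphi\to-\varphi$. The Lax pair does not require $M$ to be diagonalizable. The bracket (18), written with the matrix $R=A\hat A^{-1}/[(\eta-\zeta)\hat\varphi]$, extends to non-diagonalizable $M$ by continuity, since complex symmetric matrices with distinct eigenvalues are dense.

The reality condition for $h$ is now $\langle a,Ka\rangle\ge0$ for all $a$. For positive diagonal $M$ this means
$$\mu_1\le M_1,M_2\le\mu_2,\qquad M_3\notin(\mu_1,\mu_2). \tag{24}$$
For such $M$ and timelike $j_+$, the conservation law (23) holds with $S$ on the hyperboloid $\langle S,S\rangle=-1$.

At $c=0$ and $\theta=1$, take $h$ of rank one. According to whether its image is spacelike, timelike or null, we recover the hyperbolic, elliptic or parabolic marginal deformation of Ref. [4].

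Deforming both $AdS_3$ and $S^3$ might seem to need six circles. Three are enough, because the sphere couples to only one chirality of the torus. Mark $AdS_3$ quantities with a tilde, put $\omega=h^Tj$ and $\tilde\omega=\tilde h^T\tilde\jmath$, and take
$$\begin{aligned}
I=\frac12\int d\tau d\sigma\,\big[&\,j_+\cdot Gj_-+\langle\tilde\jmath_+,\tilde G\tilde\jmath_-\rangle+\partial_+y\cdot\partial_-y\\
&+2\omega_+\cdot\partial_-y+2\partial_+y\cdot\tilde\omega_-+2\omega_+\cdot\tilde\omega_-\big]+qI_{WZ}-\tilde q\tilde I_{WZ}.
\end{aligned} \tag{25}$$
Each set of couplings is chosen as in (9). The metric is
$$ds^2=\langle\tilde\jmath,\tilde M\tilde\jmath\rangle+j\cdot Mj+|dy+\omega+\tilde\omega|^2 ,$$
and the torus equation is $\partial_+\partial_-y+\partial_-\omega_++\partial_+\tilde\omega_-=0$.

The sphere sees the other fields only through $w=h(\partial_-y+\tilde\omega_-)$, and the torus equation shows that this $w$ obeys (6). Likewise $AdS_3$ sees only $\tilde w=\tilde h(\partial_+y+\omega_+)$, which obeys (6) with $+$ and $-$ exchanged. So (12) and its mirror image under $\sigma\to-\sigma$ are both flat.

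The two Lax matrices contain the torus variables only through $\pi-\partial_\sigma y$ and $\pi+\partial_\sigma y$ respectively, so they Poisson commute. Adding a free fourth circle gives a ten-parameter integrable sigma model on $AdS_3\times S^3\times T^4$.

## IV. Landau-Lifshitz equation as $\kappa\to\infty$ limit

To compare with Ref. [3], we return to the sphere and expand formally in $\varepsilon=1/\kappa$, working locally on the worldsheet. Two cases can be treated together, because in both
$$z=(\mu-\varepsilon^2\mathcal J)\,j_-$$
with a constant $\mu$ and a constant symmetric matrix $\mathcal J$.

In case (a) the torus is decoupled and (8) is not imposed. We take $h=0$, $M=1+\varepsilon^2\mathcal J$ and $\mu=\theta-1\neq0$.

In case (b) we take the integrable family with $\mu_2=1$, $0<\mu=\mu_1<1$ and $M=1-\varepsilon J$, where $J$ is positive definite. By (11), the vector $v=z-\mu_1j_-$ obeys
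$$M\partial_+v=(\mu_2-M)(j_+\times v).$$
We can therefore set $v=0$ consistently, which gives the form above with $\mathcal J=0$. The remaining equations for $j_\pm$ are a system of Golubchik-Sokolov type [14].

In both cases $2\mu-1\to q$ as $\varepsilon\to0$. Writing $j_+=\kappa p$ and $j_-=\kappa r$, Eqs. (1) and (7) give exactly
$$\varepsilon M\partial_-p=p\times(\mu-\varepsilon^2\mathcal J)r,\qquad (M-\mu)\partial_-p+\mu\,\partial_+r=-\varepsilon\,p\times\mathcal Jr. \tag{26}$$
With $\partial_+y+h^Tj_+=0$, one Virasoro constraint is $p\cdot Mp=1$. In case (a), with $y$ constant, the other is $r\cdot Mr=1$. In case (b) we have $w+Kj_-=(1-M)j_-$, so it is $(1-\mu)\,r\cdot M(M-\mu)^{-1}r=1$.

We seek solutions that depend on $x=\sigma-(2\mu-1)\tau$ and the slow time $s=-\varepsilon\tau$, so that
$$\partial_+=2(1-\mu)\partial_x-\varepsilon\partial_s,\qquad \partial_-=-2\mu\,\partial_x-\varepsilon\partial_s .$$
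Let $p=S+O(\varepsilon)$ and $r=p+\varepsilon d+O(\varepsilon^2)$. The first equation in (26) gives $S\times d=-2\partial_xS$, and the constraints fix $S\cdot d$. Hence
$$d=2S\times\partial_xS-\frac{S\cdot JS}{2(1-\mu)}\,S,$$
where terms containing $J$ are absent in case (a). At order $\varepsilon$, the second equation in (26) is
$$\partial_sS=2\mu(1-\mu)\partial_xd+2\mu J\partial_xS+S\times\mathcal JS .$$
Substituting $d$, we obtain
$$\partial_sS=(1-q^2)\,S\times\partial_x^2S+S\times\mathcal JS+(1+q)\,\partial_x\Big[JS-\tfrac12(S\cdot JS)S\Big]. \tag{27}$$

Case (a) gives the general LL equation with an arbitrary anisotropy matrix $\mathcal J$. For $q=0$ and $\mathcal J=\operatorname{diag}(0,0,-2\kappa^2H^2)$ it is the equation of Ref. [3], since a multiple of the identity in $\mathcal J$ drops out.

The flux matters in this limit, as is known for the round sphere [8]. Ref. [3] drops the $B$-field, but the $B$-field has a leg along the fast angle and contributes at order $\kappa$. Keeping it gives $|q|\to1$, and the exchange term in (27) vanishes. The equation of Ref. [3] thus describes the squashed metric without flux.

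Case (b) allows deformations of order $1/\kappa$ instead of $1/\kappa^2$, and the anisotropy enters through a first-derivative term. Integrable modifications of the Heisenberg equation of this kind are known [15,16]. Here the Lax pair descends from the string. Putting $\zeta=1-\varepsilon\lambda$ in (12) gives the finite limits
$$L_x=\frac{\mathcal A\,S}{2(1-\mu)},\qquad L_s=\mu\,\mathcal A\Big(d+\frac{\lambda S}{1-\mu}\Big),\qquad \mathcal A=\operatorname{adj}(\lambda-J)^{1/2}. \tag{28}$$
Using $d\times S=2\partial_xS$, their flatness condition is (27) with $\mathcal J=0$.

## V. Discussion

We have shown that triaxial squashing and NS-NS flux are compatible with integrability when the torus is fibered according to (8). We close with three remarks.

First, Ref. [3] suggested that integrability might survive beyond marginal deformations, so it is natural to ask whether (8) survives renormalization. At one loop the couplings run by the Ricci tensor of the connection with torsion [17].

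Let $U_\pm$ be the velocities in a left-invariant frame on $SU(2)\times T^3$. The field equations are $\partial_\mp U_\pm=-\nabla^\pm_{U_\mp}U_\pm$, where the two connections with torsion satisfy $\nabla^+_ab-\nabla^-_ba=[a,b]$. Left-invariant vector fields on this group have no divergence, so the definition of the curvature gives
$$\operatorname{Ric}(U_-,U_+)=-\operatorname{tr}\big(a\mapsto\nabla^+_{\nabla^-_aU_-}U_+\big).$$
Both connections can be read off from (11). The result is
$$\begin{aligned}
\operatorname{Ric}&=-\operatorname{tr}\Big(a\mapsto M^{-1}\big(j_+\times M^{-1}[(\theta-M)(a\times z)-c\,a\times j_-]\big)\Big)\\
&=\frac{Mj_+\cdot[(e-2\theta-M)z+2c\,j_-]}{\det M}.
\end{aligned} \tag{29}$$
This renormalizes only $G$ and $h$ in (3). Let the flow parameter $\ell$ increase toward the ultraviolet and absorb the factor $\det M$. Then
$$\frac{dG}{d\ell}=c\,(e-2\theta+M),\qquad \frac{dK}{d\ell}=-M(e-2\theta-M)K,\qquad \frac{d\theta}{d\ell}=c\,(2e-3\theta). \tag{30}$$
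Using $M=G-K$ and (9), we find
$$\frac{d}{d\ell}\big[M(\theta-G)\big]=c\,\big[2c+\theta(e-2\theta)\big]\,\mathbb 1 . \tag{31}$$
The right side is a multiple of the identity, so the flow preserves (8).

At $c=0$ and $\theta=1$, the family is the WZW model with an arbitrary coupling $j_+\cdot h\,\partial_-y$. There (30) reduces to $dK_1/d\ell=M_1K_1(K_2+K_3)$ and its permutations. Couplings of rank one do not run, in agreement with Ref. [4]. Those of higher rank are marginally irrelevant and still integrable, which realizes the suggestion of Ref. [3].

Second, an integrable spin chain limit does not by itself establish integrability of the string. In case (a), Eq. (27) is integrable for every $\mathcal J$ [18], although the parent model with $q\ne0$ and three unequal axes fails the Lax condition of Ref. [12]. Our family is also distinct from Cherednik's. The matrix $A(\zeta)$ is single valued on a four-sheeted cover of the sphere branched at $M_1,M_2,M_3$, and this curve has genus zero, whereas Cherednik's curve is elliptic.

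Finally, our results concern the bosonic sigma model, classically and at one loop. A generic member of the family is not conformal, and a superstring background would need Ramond-Ramond fluxes, as in Refs. [11,12]. We have not constructed such fluxes for (25) or included the fermions, and we have not identified a quantum lattice model whose continuum limit is (21).
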